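\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}

\title[Frobenius summands]{Frobenius summands on del Pezzo surfaces
and Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a del Pezzo surface of degree at most four in any positive
characteristic, we show that the Frobenius push-forwards of the structure
sheaf have indecomposable summands of unbounded rank. This completes the
classification of del Pezzo surfaces of globally finite
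$F$-representation type, and shows that the cone over a smooth cubic
surface never has finite $F$-representation type. We obtain the same
conclusion for generic Fano complete intersections of index one in every
dimension at least three.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Finite $F$-representation type (FFRT)}
Let $k$ be an algebraically closed field of characteristic $p>0$. The
study of singularities by means of the Frobenius morphism $F$ goes back
to a theorem of Kunz:

\begin{thm}\emph{(\cite{Kunz})}
A finitely generated $k$-algebra $R$ is regular if and only if
$F_{\ast}R$ is a projective $R$-module.
\end{thm}

For singular $R$, Smith and Van den Bergh~\cite{SVdB} introduced a weaker
condition. The ring $R$ has \emph{finite $F$-representation type} (FFRT)
if all the modules $F^e_{\ast}R$ are direct sums of copies of finitely
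many finitely generated modules. Similarly, a smooth projective variety
$X$ has \emph{globally finite $F$-representation type} (GFFRT) if the
bundles $F^e_{\ast}\oO_X$ have only finitely many indecomposable summands
up to isomorphism~\cite{Hara}. A basic problem is to decide which
varieties have GFFRT, and for which ample line bundles $L$ the section
ring
\begin{align*}
R(X,L)=\bigoplus_{m\ge 0}H^0(X,L^{m})
\end{align*}
has FFRT.

Del Pezzo surfaces are the first test case among Fano varieties. Those of
degree at least six are toric, and both properties hold for
them~\cite{SVdB},~\cite{Tho}. Hara~\cite{Hara} proved that the del Pezzo
surface of degree five has GFFRT, and gave a blow-up of $\PP^2$ at ten
points which does not. Mallory~\cite{Mal3} proved FFRT for the cone in
degree five, using results on Grassmannians in odd
characteristic~\cite{RSV}. As far as we know, the problem has remained
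open in degrees at most four, and in particular for cubic surfaces. Our
main result settles all these cases.

\begin{thm}\label{thm:main}
Let $X$ be a del Pezzo surface of degree at most four over $k$ or, more
generally, a smooth projective surface with a birational morphism to a
quartic del Pezzo surface. Then for every $e\ge 0$ the bundle
$F^e_{\ast}\oO_X$ has an indecomposable direct summand $E$ with
\begin{align}\label{bound}
\rank(E)>\frac{1}{4}\log_2(e+1).
\end{align}
Hence $X$ does not have GFFRT, and $R(X,L)$ does not have FFRT for any
ample line bundle $L$.
\end{thm}

The proof is completed in Subsection~\ref{sub:proof}. Together
with~\cite{Tho} and~\cite{Hara}, it gives:

\begin{cor}
A del Pezzo surface over $k$ has GFFRT if and only if its degree is at
least five. The ring $k[x_0,x_1,x_2,x_3]/(f)$ does not have FFRT for any
cubic form $f$ defining a smooth surface.
\end{cor}

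The estimate behind Theorem~\ref{thm:main} passes from a special fiber to
the generic fiber of a family. This leads to the following result in
higher dimension, proved in Section~\ref{sec:ci}.

\begin{thm}\label{thm:ci}
Let $X\subset \PP^N_k$ be a complete intersection of degrees
$d_1,\dots,d_c\ge 2$, with $d_1+\dots+d_c=N$ and $\dim X\ge 3$. Suppose
that the coefficients of its equations are algebraically independent over
$\mathbb{F}_p$. Then the conclusions of Theorem~\ref{thm:main} hold
for $X$.
\end{thm}

For example, this applies to a very general quartic $3$-fold over an
uncountable field. In Subsection~\ref{sub:fermat} we also show that no
Fano Fermat hypersurface of degree at least three has a coordinate ring
with FFRT. We do not settle the problem for arbitrary smooth Fano
hypersurfaces of dimension at least three, and we do not expect the
bound~(\ref{bound}) to be sharp.

\subsection{Background}
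The FFRT property has strong consequences, such as the simplicity of the
ring of differential operators in the strongly $F$-regular
case~\cite{SVdB} and finiteness results for local cohomology~\cite{TT}.
It fails for cones over curves of positive genus~\cite{SVdB}, and normal
graded rings of dimension two were studied by Hara and Ohkawa~\cite{HO}.
Mallory~\cite{Mal2} disproved it for large classes of Calabi--Yau
varieties and varieties of general type, by showing that their cones have
no differential operators of negative degree. That criterion does not
apply to strongly $F$-regular cones, which always have such operators,
and cones over del Pezzo surfaces are strongly $F$-regular for large $p$.
Strongly $F$-regular hypersurfaces without FFRT have been constructed
from equations of a special shape~\cite{SS},~\cite{TT},~\cite{AK}.

We use the conic pencils on a quartic del Pezzo surface $S$, which come
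in pairs $C,C'$ with $C+C'=-K_S$. In characteristic zero, H\"oring, Liu
and Shao~\cite{HLS} used these pairs to study the failure of bigness of
$T_S$; see also~\cite{Mal1}. Here they play the following role. Put
$q=p^e$. All but at most $2q$ indecomposable summands of
$F^e_{\ast}\oO_S$ have no cohomology on the generic conics. If the
summands had bounded rank, then $F^e_{\ast}\oO_S$ would have a quotient
with no such cohomology whose kernel has rank $O(q)$. We show that the
least possible rank of this kernel, divided by $q$, tends to infinity.
Roughly, filtrations by the line bundles $\oO_S(-C)$ prevent this ratio
from decreasing, and two transverse pencils force it to increase.

\subsection{Notation and convention}
Varieties are defined over $k$ unless we say otherwise, del Pezzo
surfaces are smooth, and sheaves are coherent. We write $F$ for the
absolute Frobenius morphism and $q=p^e$. For an ideal $I$, the ideal
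generated by the $q$-th powers of its elements is $I^{[q]}$. A subsheaf
is called saturated if the quotient is torsion free.

\section{Background}

\subsection{Section rings and Frobenius summands}
The following standard lemma allows us to work with vector bundles. Its
hypothesis holds if $R$ has FFRT.

\begin{lem}\label{lem:ring}
Let $X$ be a smooth projective variety of positive dimension, $L$ an
ample line bundle and $R=R(X,L)$. Suppose that there is a finitely
generated $R$-module $N$ such that every $F^e_{\ast}R$ is a direct
summand of a finite direct sum of copies of $N$. Then the indecomposable
summands of the bundles $F^e_{\ast}(L^i)$, for $e\ge 0$ and $0\le i<q$,
have bounded rank.
\end{lem}

\begin{proof}
Let $E$ be such a summand and put
$G=\bigoplus_{m\in\mathbb{Z}}H^0(X,E\otimes L^m)$. By the projection
formula, $G$ is a direct summand of $F^e_{\ast}R$. Its rank is
$\rank(E)$.

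We claim that the completion $\widehat{G}$ at the irrelevant ideal $\mm$
is indecomposable. The algebra $\End_R(G)/\mm\End_R(G)$ is finite
dimensional and $\mathbb{Z}$-graded, and its degree zero part is a
quotient of the local algebra $\End(E)$. Its radical is graded. The
quotient by the radical is a product of graded matrix algebras, each of
which has a full set of primitive idempotents in degree zero. Hence this
quotient is $k$, so $\End(\widehat{G})$ is local, as claimed.

By the Krull--Schmidt theorem, $\widehat{G}$ is a direct summand of
$\widehat{N}$. Therefore
$\rank(E)\le \dim_k G/\mm G\le \dim_k N/\mm N$.
\end{proof}

\subsection{Conic pencils on quartic del Pezzo surfaces}\label{sub:conic}
Let $S$ be a quartic del Pezzo surface. It is the blow-up of $\PP^2$ at
five distinct points, no three of which are collinear. Let $h$ be the
class of a line, $E_1,\dots,E_5$ the exceptional curves, and $H=-K_S$.
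We need only four conic classes:
\begin{align*}
C_1&=h-E_1, & C_1'&=2h-E_2-E_3-E_4-E_5,\\
C_2&=h-E_2, & C_2'&=2h-E_1-E_3-E_4-E_5.
\end{align*}
We call $\{C_1,C_1'\}$ and $\{C_2,C_2'\}$ the two \emph{pairs}, and write
$\Sigma$ for their union. We have $C\cdot H=2$ for $C\in\Sigma$, and
\begin{align}\label{pairs}
C_1+C_1'=C_2+C_2'=H,\qquad
C\cdot D=1 \ \text{ if $C,D$ lie in different pairs}.
\end{align}

Each $C\in \Sigma$ defines a base point free pencil
$\pi_C\colon S\to \PP^1$. If $C$ and $D$ lie in different pairs, then
$(\pi_C,\pi_D)\colon S\to\PP^1\times\PP^1$ has degree one. Thus
$k(S)=k(s,t)$, where $s$ and $t$ are affine coordinates on the two
factors. The generic fiber of $\pi_C$ is a regular projective curve with
function field $k(s)(t)$, so it is $\PP^1_{k(s)}$ with coordinate $t$.

For a sheaf $M$ on $S$, we set
\begin{align*}
h^j_C(M)=\rank (R^j\pi_{C\ast}M),\qquad
\delta(M)=c_1(M)\cdot H+2\rank(M).
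\end{align*}
So $h^j_C(M)$ is the dimension of the cohomology of $M$ on the generic
fiber of $\pi_C$. The condition $h^1_C=0$ holds for torsion sheaves, and
is preserved by quotients and extensions. The function $\delta$ is
additive, and it is non-negative on torsion sheaves. By~(\ref{pairs}) and
the Riemann--Roch theorem on $\PP^1$, for $i=1,2$ we have
\begin{align}\label{RR}
\delta(M)=\sum_{C\in\{C_i,C_i'\}}\left(h^0_C(M)-h^1_C(M)\right).
\end{align}
Finally, $F$ is affine, commutes with $\pi_C$, and has degree $p$ on
$\PP^1$. Hence
\begin{align}\label{scale}
h^j_C(F^e_{\ast}M)=q\,h^j_C(M),\qquad
\delta(F^e_{\ast}M)=q\,\delta(M).
\end{align}

\section{Frobenius summands on quartic del Pezzo surfaces}\label{sec:dp}
Throughout this section, $S$ and $\Sigma$ are as in
Subsection~\ref{sub:conic}.

\subsection{Null quotients}

\begin{defi}
A sheaf $M$ on $S$ is called admissible if $h^1_C(M)=0$ for all
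$C\in\Sigma$. It is called null if it is torsion free and
$h^0_C(M)=h^1_C(M)=0$ for all $C\in\Sigma$. The zero sheaf is null, and
we define
\begin{align*}
\rho(M)=\min\{\rank(\Ker\phi) :
\phi\colon M\to Q \text{ is surjective and $Q$ is null}\}.
\end{align*}
\end{defi}

Formula~(\ref{RR}), applied to both pairs, gives the following:

\begin{lem}\label{lem:null}
An admissible sheaf $M$ satisfies $\delta(M)\ge 0$. If $M$ is also
torsion free, then $\delta(M)=0$ if and only if $M$ is null.
\end{lem}

By~(\ref{scale}), the bundle $F^e_{\ast}\oO_S$ is admissible and
$\delta(F^e_{\ast}\oO_S)=2q$. Our aim is a lower bound for
$\rho(F^e_{\ast}\oO_S)$. We first describe how $\rho$ behaves in exact
sequences.

\begin{lem}\label{lem:add}
Let $0\to A\to M\to M'\to 0$ be an exact sequence, and suppose that
$h^1_C(A)=0$ for both classes $C$ in one of the two pairs. Then every
surjection $\phi\colon M\to Q$ onto a null sheaf satisfies
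\begin{align*}
\rank(\Ker\phi)\ge \rank(\Ker\phi|_A)+\rho(M').
\end{align*}
If $A$ is admissible, then $\rho(M)\ge\rho(A)+\rho(M')$.
\end{lem}

\begin{proof}
Let $T=\phi(A)$. By the hypothesis and~(\ref{RR}), we have
$\delta(T)\ge 0$. Let $Q'$ be the quotient of $Q/T$ by its torsion
subsheaf. It is admissible, since it is a quotient of $Q$. Therefore
\begin{align*}
0\le\delta(Q')\le\delta(Q/T)=-\delta(T)\le 0.
\end{align*}
It follows that $\delta(T)=0$ and that $Q'$ is a null quotient of $M'$.
The first claim follows from
\begin{align*}
\rank(\Ker\phi)=(\rank A-\rank T)+(\rank M'-\rank Q').
\end{align*}
If $A$ is admissible, then $T$ is null by Lemma~\ref{lem:null}, so
$\rank(\Ker\phi|_A)\ge\rho(A)$.
\end{proof}

\subsection{The rank one case}
The next lemma is where two transverse pencils give more than one.

\begin{lem}\label{lem:one}
Let $L$ be a torsion free sheaf of rank one, $Q$ a null sheaf, and
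$\phi\colon F^e_{\ast}L\to Q$ a morphism.
\begin{enumerate}
\item[(i)] If $h^0_C(L)\ge 1$ for some $C\in\Sigma$, then
$\rank(\Ker\phi)\ge q$.
\item[(ii)] Let $1\le a\le q$. If $h^0_C(L)\ge a$ and $h^0_D(L)\ge a$ for
some $C,D$ in different pairs, then $\rank(\Ker\phi)\ge 2aq-a^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (ii). Write $K=k(S)=k(s,t)$ as in Subsection~\ref{sub:conic},
and identify the generic stalk of $L$ with $K$. The generic stalk of
$\Ker\phi$ is then a $K^q$-subspace $U\subset K$, and
$\rank(\Ker\phi)=\dim_{K^q}U$.

The sheaves $L$ and $F^e_{\ast}L$ have the same sections over the generic
fiber of $\pi_C$. They form a $k(s)$-subspace $V_C\subset K$. Since
$h^0_C(Q)=0$, we have $V_C\subset U$. The restriction of $L$ to this
fiber is a line bundle of degree at least $a-1$ on $\PP^1_{k(s)}$. Hence
there is $\sigma\in K^{\times}$ with $\sigma t^j\in V_C$ for $0\le j<a$.
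In the same way, $U$ contains a $k(t)$-subspace which contains $\tau s^i$
for $0\le i<a$, for some $\tau\in K^{\times}$.

After translating $s$ and $t$ by constants, which preserves these
properties, we may assume that $\sigma$ and $\tau$ are units in the local
ring $B=k[s,t]_{(s,t)}$. Then $U$ contains the $2aq-a^2$ elements
\begin{align}
\label{fam1} &\sigma s^it^j \quad (0\le i<q,\ 0\le j<a),\\
\notag &\tau s^it^j \quad (0\le i<a,\ a\le j<q).
\end{align}
Their lowest order terms are non-zero multiples of distinct monomials, so
they are linearly independent in $k[s,t]/(s^q,t^q)$. By Nakayama's lemma
they form part of a basis of the free $B^q$-module $B$. Thus they are
linearly independent over $K^q$, which proves (ii).

For (i), choose any $D$ in the pair not containing $C$, and use only the
elements~(\ref{fam1}) with $a=1$.
\end{proof}

\subsection{Filtrations by conic line bundles}
We reduce to rank one by means of the following filtration.

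\begin{lem}\label{lem:filt}
Let $M$ be a torsion free admissible sheaf with $H^1(S,M)=0$. Then there
is a filtration
\begin{align*}
0=M_0\subset M_1\subset\dots\subset M_r\subset M
\end{align*}
such that $M/M_r$ is null, and each $L_j=M_j/M_{j-1}$ is a torsion free
sheaf of rank one containing $\oO_S(-C)$ for some $C\in\Sigma$ depending
on $j$.
\end{lem}

\begin{proof}
We use induction on the rank. If $M$ is null, we take $r=0$. Otherwise
$\pi_{C\ast}M$ is a non-zero vector bundle on $\PP^1$ for some
$C\in\Sigma$. The Leray spectral sequence gives
\begin{align*}
H^1(\PP^1,\pi_{C\ast}M)\subset H^1(S,M)=0.
\end{align*}
So every line bundle summand of $\pi_{C\ast}M$ has degree at least $-1$,
and there is a non-zero map $\oO_S(-C)\to M$. It is injective. Let $M_1$
be the saturation of its image.

Since $(K_S+C)\cdot H=-2$, Serre duality gives $H^2(S,\oO_S(-C))=0$. As
$M_1/\oO_S(-C)$ is a torsion sheaf, we get $H^2(S,M_1)=0$, and hence
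$H^1(S,M/M_1)=0$. The sheaf $M/M_1$ is also torsion free and admissible,
so the induction hypothesis applies to it.
\end{proof}

We can now prove the main estimate.

\begin{prop}\label{prop:growth}
Let $M$ be a torsion free admissible sheaf with $H^1(S,M)=0$. If
$q\ge 2\lceil\delta(M)/2\rceil$, then
\begin{align*}
\rho(F^e_{\ast}M)\ge q\left(\rho(M)+\frac{\delta(M)}{4}\right).
\end{align*}
\end{prop}

\begin{proof}
Take a filtration as in Lemma~\ref{lem:filt}. Since $M/M_r$ is null and
$\delta(\oO_S(-C))=0$ for $C\in\Sigma$, we have
\begin{align}\label{sums}
r\ge\rho(M),\qquad \delta(L_j)\ge 0,\qquad
\sum_{j=1}^r\delta(L_j)=\delta(M).
\end{align}
Fix $j$, put $L=L_j$, and choose $C\in\Sigma$ with $\oO_S(-C)\subset L$.
We claim that every morphism $\phi$ from $F^e_{\ast}L$ to a null sheaf
satisfies
\begin{align}\label{gain}
\rank(\Ker\phi)\ge q+\frac{q\,\delta(L)}{4}.
\end{align}

\emph{Case 1: $\delta(L)=0$.} We have
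$h^0_C(L)\ge h^0_C(\oO_S(-C))=1$, so Lemma~\ref{lem:one}~(i)
gives~(\ref{gain}).

\emph{Case 2: $\delta(L)>0$.} Put $a=\lceil\delta(L)/2\rceil$.
By~(\ref{sums}) and the hypothesis, $1\le a\le q/2$. By~(\ref{RR}), each
of the two pairs contains a class $D$ with $h^0_D(L)\ge a$. Hence
Lemma~\ref{lem:one}~(ii) gives
\begin{align*}
\rank(\Ker\phi)\ge 2aq-a^2\ge\frac{3aq}{2}\ge q+\frac{aq}{2}
\ge q+\frac{q\,\delta(L)}{4}.
\end{align*}
This proves the claim.

Now let $D$ be either class in the pair not containing $C$. The line
bundle $\oO_S(-C)$ has degree $-1$ on the generic fiber of $\pi_D$, and
$L/\oO_S(-C)$ is a torsion sheaf. Thus $h^1_D(L)=0$, and
$h^1_D(F^e_{\ast}L)=0$ by~(\ref{scale}). So Lemma~\ref{lem:add} applies
to
\begin{align*}
0\to F^e_{\ast}L_j\to F^e_{\ast}(M/M_{j-1})\to F^e_{\ast}(M/M_j)\to 0.
\end{align*}
Combined with~(\ref{gain}), it yields
\begin{align*}
\rho(F^e_{\ast}(M/M_{j-1}))\ge
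q+\frac{q\,\delta(L_j)}{4}+\rho(F^e_{\ast}(M/M_j)).
\end{align*}
The proposition follows by summing over $j$ and using~(\ref{sums}).
\end{proof}

\begin{cor}\label{cor:rho}
For every $e\ge 0$, we have
\begin{align*}
\rho(F^e_{\ast}\oO_S)>\frac{q}{2}\log_2(e+1).
\end{align*}
\end{cor}

\begin{proof}
Put $r_e=\rho(F^e_{\ast}\oO_S)/p^e$, so that $r_0=1$. The bundle
$M=F^e_{\ast}\oO_S$ is admissible, with $\delta(M)=2p^e$ and
$H^1(S,M)=H^1(S,\oO_S)=0$. If $e'\ge 2e+1$, then $p^{e'-e}\ge 2p^e$.
Applying Proposition~\ref{prop:growth} to $F^{e'-e}_{\ast}M$, we obtain
\begin{align*}
r_{e'}\ge r_e+\frac{1}{2}\qquad (e'\ge 2e+1).
\end{align*}
By induction on $m$, we have $r_e\ge 1+m/2$ whenever $e\ge 2^m-1$. It
remains to take $m=\lfloor\log_2(e+1)\rfloor$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
A del Pezzo surface of degree at most four is a blow-up of $\PP^2$ at
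five or more points in general position. So in every case there is a
birational morphism $\beta\colon X\to S$ to a quartic del Pezzo surface.

Let $b$ be the largest rank of an indecomposable summand of
$F^e_{\ast}\oO_X$. Applying $\beta_{\ast}$ to a decomposition into
indecomposables, we obtain
\begin{align*}
F^e_{\ast}\oO_S=\bigoplus_j N_j,\qquad \rank(N_j)\le b.
\end{align*}
Each $N_j$ is an admissible vector bundle, and $\sum_j\delta(N_j)=2q$. By
Lemma~\ref{lem:null}, all but at most $2q$ of the $N_j$ are null. The
projection onto the sum of the null ones shows that
$\rho(F^e_{\ast}\oO_S)\le 2qb$. By Corollary~\ref{cor:rho}, we conclude
that $b>\frac14\log_2(e+1)$. The assertion on section rings follows from
Lemma~\ref{lem:ring}. \qed

\section{Fano complete intersections}\label{sec:ci}
In the first three subsections, $X$ is as in Theorem~\ref{thm:ci} and
$n=N-c$ is its dimension. It is smooth, $\omega_X=\oO_X(-1)$, and
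$\Pic(X)$ is generated by $\oO_X(1)$ by the Grothendieck--Lefschetz
theorem~\cite[Expos\'e~XII]{SGA2}. For a vector bundle $E$ on $X$ with
$\det E=\oO_X(m)$, we set
\begin{align*}
\delta(E)=4m+2\rank(E).
\end{align*}
The factor $4$ matches $H^2=4$ on a quartic del Pezzo surface. By the
Riemann--Roch theorem, the coefficient of $l^{n-1}$ in $\chi(E(l))$ is a
fixed positive multiple of $\delta(E)$. Since
$\chi((F^e_{\ast}\oO_X)(l))=\chi(\oO_X(ql))$, it follows that
\begin{align}\label{deltaX}
\delta(F^e_{\ast}\oO_X)=2q^{n-1}.
\end{align}

\subsection{A determinantal degeneration}
Let $k_0\subset k$ be the algebraic closure of $\mathbb{F}_p$. We
construct a singular complete intersection over $k_0$ with an open subset
fibered in punctured quartic del Pezzo surfaces.

\begin{lem}\label{lem:deg}
There are forms $f_1,\dots,f_c$ over $k_0$ of degrees $d_1,\dots,d_c$, a
smooth variety $B$ of dimension $n-2$, a closed subscheme
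$Z\subset\PP^N\times B$ and an open subset $Y\subset Z$ with the
following properties:
\begin{itemize}
\item The map $Z\to B$ is smooth, and its fibers are quartic del Pezzo
surfaces on which $\oO(1)$ is the anticanonical bundle.
\item The set $Z\setminus Y$ meets each fiber in finitely many points.
\item The projection to $\PP^N$ identifies $Y$ with an open subscheme of
$X_0=(f_1=\dots=f_c=0)$.
\end{itemize}
\end{lem}

\begin{proof}
Take a quartic del Pezzo surface $S_0\subset\PP^4\subset\PP^N$. It is cut
out by two quadrics and $N-4$ linear forms, whose degrees add up to $N$.
Divide these $N-2$ equations into $c$ groups so that the degrees in the
$i$-th group add up to $d_i$. For $c\ge 2$, this is done by placing one
quadric in each of the first two groups. Let $m_i$ be the size of the
$i$-th group. Let $A_i$ be an $m_i\times m_i$ matrix whose first column
is this group, and whose other entries are general forms of the same
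degree as the first entry of their row. We set $f_i=\det A_i$ and
\begin{align*}
P=\prod_{i=1}^c\PP^{m_i-1},\qquad
\overline{Z}=\{(x,v)\in\PP^N\times P : A_i(x)v_i=0 \text{ for all } i\}.
\end{align*}
Then $\dim P=n-2$. The fiber over the point $v_0\in P$ given by the first
basis vectors is the smooth complete intersection $S_0$. So the first
property holds for the restriction $Z$ of $\overline{Z}$ to a
sufficiently small open neighborhood $B$ of $v_0$.

Let $U\subset\PP^N$ be the open set where $\rank A_i\ge m_i-1$ for all
$i$. Locally on $U$, row and column operations bring $A_i$ to the form
$\mathrm{diag}(1,\dots,1,f_i)$. Hence $\overline{Z}\to X_0$ is an
isomorphism of schemes over $U$, and $Y=Z\cap(U\times B)$ has the third
property.

For $m_i\ge 2$, the $m_i\times(m_i-1)$ matrices of non-maximal rank have
codimension two. The entries in the last $m_i-1$ columns of $A_i$ can
take arbitrary values at any given point of $S_0$. By a dimension count,
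for a general choice these columns are independent outside a finite
subset of $S_0$. Thus $S_0\setminus U$ is finite. Since $Z\setminus Y$ is
proper over $B$, the second property holds after shrinking $B$.
\end{proof}

\subsection{Specialization of Frobenius summands}

\begin{prop}\label{prop:spec}
Let $E$ be a direct summand of $F^e_{\ast}\oO_X$ with
$\delta(E)\ge 2q^{n-1}$. Then $\delta(E)=2q^{n-1}$ and
\begin{align*}
\rank(E)>\frac{q^{n-1}}{2}\log_2(e+1).
\end{align*}
\end{prop}

\begin{proof}
Put $r=\rank(E)$ and $\det E=\oO_X(m)$. For a scheme $T$ over a perfect
field, the projection from the Frobenius twist $T^{(q)}\to T$ is an
isomorphism of schemes. It identifies the push-forwards of $\oO_T$ by the
relative and the absolute Frobenius, and it preserves $\oO(1)$ if
$T\subset\PP^N$. We use this identification on geometric fibers below.

We first specialize $E$ to $Y$. The coefficients of the equations of $X$
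generate a polynomial ring $\Lambda\subset k$ over $k_0$. The forms
$f_1,\dots,f_c$ of Lemma~\ref{lem:deg} define a maximal ideal $\mm$ of
$\Lambda$. The summand $E$, regarded on $X^{(q)}$, is defined over a
subfield $k_1\subset k$ which contains $\Lambda$ and is finitely
generated over $k_0$. There is a discrete valuation ring $V$ with
fraction field $k_1$ which dominates
$\Lambda_{\mm}$~\cite[7.1.7]{EGA}. Let $\kappa$ be its residue field.

The equations of $X$ define a subscheme of $\PP^N_V$ with special fiber
$(X_0)_{\kappa}$. Removing the complement of $Y_{\kappa}$ from the
special fiber, we obtain a $V$-scheme $\mathcal{Y}$, which is smooth by
the Jacobian criterion. Let $\mathcal{G}$ be the push-forward of
$\oO_{\mathcal{Y}}$ by the relative Frobenius
$\mathcal{Y}\to\mathcal{Y}^{(q)}$. It is a vector bundle on the regular
scheme $\mathcal{Y}^{(q)}$, and its formation commutes with base change.

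Extend $E$ to a saturated subsheaf $\mathcal{E}\subset\mathcal{G}$. It is
a subbundle in codimension one, and in particular at the generic point of
the special fiber. The line bundle $\det\mathcal{E}$ is $\oO(m)$ on the
generic fiber, and the special fiber is a principal prime divisor. Hence
$\det\mathcal{E}\cong\oO(m)$. We now extend scalars in
Lemma~\ref{lem:deg} to $\overline{\kappa}$. Restricting
$\det\mathcal{E}\to\bigwedge^r\mathcal{G}$ to the geometric special fiber
gives a morphism
\begin{align*}
\theta\colon\oO_Y(m)\to\bigwedge\nolimits^r F^e_{\ast}\oO_Y.
\end{align*}
On a dense open subset of $Y$, it is the inclusion of the determinant of
a rank $r$ subbundle.

Next we restrict to a surface. Choose a closed point $b\in B$ whose fiber
$S\subset Z$ meets this open subset, and put
$G=(F^e_{\ast}\oO_Z)|_S$. The subbundle above determines a saturated
subsheaf $E_S\subset G$ of rank $r$. Outside a finite subset of $S$, the
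map $\theta|_S$ is defined, and it factors through $\det E_S$. It is
non-zero, so $c_1(E_S)-mH$ is effective or zero. Therefore
\begin{align}\label{spec}
\delta(E_S)\ge 4m+2r=\delta(E)\ge 2q^{n-1}.
\end{align}

On the other hand, we have
$G=F^e_{\ast}(\oO_Z/\mm_b^{[q]}\oO_Z)$. The ring
$\oO_{B,b}/\mm_b^{[q]}$ has length $q^{n-2}$, and $Z\to B$ is flat. So
$G$ has a filtration with $q^{n-2}$ successive quotients, each isomorphic
to $F^e_{\ast}\oO_S$. Thus $G$ is admissible and $\delta(G)=2q^{n-1}$. By
Lemma~\ref{lem:add} and Corollary~\ref{cor:rho}, applied over
$\overline{\kappa}$, we have
\begin{align*}
\rho(G)\ge q^{n-2}\rho(F^e_{\ast}\oO_S)>\frac{q^{n-1}}{2}\log_2(e+1).
\end{align*}

The quotient $G/E_S$ is torsion free and admissible, and
$\delta(G/E_S)\le 0$ by~(\ref{spec}). By Lemma~\ref{lem:null}, it is null
and equality holds throughout~(\ref{spec}). Hence $\delta(E)=2q^{n-1}$
and $r\ge\rho(G)$.
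\end{proof}

\subsection{Proof of Theorem~\ref{thm:ci}}
Decompose $F^e_{\ast}\oO_X$ into indecomposable bundles, and let $E$ be
the sum of those with $\delta>0$. By~(\ref{deltaX}), we have
$\delta(E)\ge 2q^{n-1}$. Proposition~\ref{prop:spec} shows that
$\delta(E)=2q^{n-1}$, so $E$ has at most $2q^{n-1}$ indecomposable
summands. By the lower bound for $\rank(E)$ in the same proposition, one
of them satisfies~(\ref{bound}). The assertion on section rings follows
from Lemma~\ref{lem:ring}. \qed

\subsection{Fermat hypersurfaces}\label{sub:fermat}
We end with explicit examples of every index. Only the cubic surface
requires Theorem~\ref{thm:main}. The other cases reduce to curves by the
Jordan block method of Han and Monsky~\cite{HM}, in the same way as for
the equations $f+uv$ treated by Alhazmy and Katzman~\cite{AK}.

\begin{prop}
Suppose that $3\le d<l$ and $p\nmid d$. Then the ring
\begin{align*}
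R=k[x_1,\dots,x_l]/(x_1^d+\dots+x_l^d)
\end{align*}
does not have FFRT.
\end{prop}

\begin{proof}
If $l=4$, then $d=3$ and Theorem~\ref{thm:main} applies. Let $l\ge 5$,
and put
\begin{align*}
A&=k[x_1,x_2,x_3], & g&=x_1^d+x_2^d+x_3^d,\\
A'&=k[x_4,\dots,x_l], & g'&=x_4^d+\dots+x_l^d.
\end{align*}
The binary form $x^d+y^d$ is a product of two coprime non-constant forms.
Pairing off the variables, we can therefore write $g'$ as
$\sum_i u_iv_i$ or as $\sum_i u_iv_i+w^d$. Here the sum is non-empty, and
the $u_i$, the $v_i$ and, if present, $w$ form a homogeneous system of
parameters of $A'$. Let $I$ be the ideal they generate.

Regard $W=A'/I^{[q]}$ as a $k[T]$-module with $T$ acting by $g'$, and put
$J_j=k[T]/(T^j)$. We claim that $J_1$ is a direct summand of $W$ if
$q>d$. Since $A'$ is free over the subring generated by the parameters,
$W$ is a direct sum of copies of the tensor product of the modules
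$k[u_i,v_i]/(u_i^q,v_i^q)$ and, if present, $k[w]/(w^q)$. The monomial
basis shows that $k[u,v]/(u^q,v^q)$, with $T=uv$, has $J_j$ as a summand
for every $1\le j\le q$. This proves the claim if $w$ is absent. The
module $k[w]/(w^q)$, with $T=w^d$, has Jordan blocks of the two
consecutive sizes $\lfloor q/d\rfloor$ and $\lceil q/d\rceil$. One of
these sizes, say $j$, is prime to $p$. Then the identity and the trace
split $J_1$ off $J_j\otimes J_j\cong\End_k(J_j)$, and the claim follows.

Now $R/I^{[q]}R$ is the cokernel of $g+T$ on $A\otimes_k W$. By the
claim, it has $A/(g)$ as a direct summand over $A$. Hence, for $q>d$, the
module $F^e_{\ast}(A/(g))$ is a direct summand of
$F^e_{\ast}R/(I,g)F^e_{\ast}R$. The ring $R/(I,g)$ is finite over
$A/(g)$. So if $R$ had FFRT, then $A/(g)$ would satisfy the hypothesis of
Lemma~\ref{lem:ring}.

But $A/(g)$ is the section ring of a smooth plane curve $\Gamma$ of
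positive genus. On such a curve, $F_{\ast}$ preserves
semistability~\cite{Sun}. Choose $i\in\{0,1\}$ with
$\chi=\chi(\oO_{\Gamma}(i))\neq 0$. Every non-zero summand $E$ of
$F^e_{\ast}\oO_{\Gamma}(i)$ then satisfies $\chi(E)/\rank(E)=\chi/q$, so
$\rank(E)\ge q/|\chi|$. This contradicts Lemma~\ref{lem:ring}.
\end{proof}

\end{document}
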